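\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathcal{F}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}

\title{The Large-$a$ Expansion of Kummer Functions by Newton Interpolation,\\ and Remarks on a Paper by Volkmer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Volkmer's theorem that the large-$a$ expansion of the Kummer function $U(a,b,z)$ in modified Bessel functions holds uniformly for bounded $|z|$ and unrestricted $\arg z$. The proof uses power series and Newton's interpolation formula. Volkmer's companion theorem on Olver's differential equation is derived separately from Cramer's rule and the maximum principle.

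\medskip\noindent
\emph{Mathematics Subject Classification:} 33C15; 34E05; 41A60
\end{abstract}

\section{Introduction}

For large $a$, the Kummer function $U(a,b,z^2)$ has an asymptotic expansion in terms of two modified Bessel functions. Slater~\cite{S} deduced such an expansion from the theory of Olver~\cite{O}, and Temme~\cite{T1,T}, who worked with integral representations, found the correct normalization. Volkmer \cite[Theorem~8.7]{V} then proved that the expansion holds for all complex $b$ and on all sheets of the Riemann surface of the logarithm, with an error constant that does not depend on the sheet. He starts from Olver's asymptotic solutions, continues them around the origin, and determines the connection coefficients that relate them to $U$.

The purpose of this paper is to prove Volkmer's theorem without these steps. The series for the Kummer functions arise from those for the Bessel functions when each term is multiplied by a quotient of gamma functions. We apply Newton's interpolation formula to this quotient. The result is an exact expression for $U$ as a combination of two Bessel functions whose coefficients $A$, $B$ are power series in $z$. Since $A$ and $B$ are single-valued, $\arg z$ plays no further role. Moreover, we only have to show that $A$ stays bounded as $a\to\infty$, because the differential equation turns this bound into the complete expansion.

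The idea of expanding exact analytic coefficient functions, in place of the solutions themselves, is due to earlier authors; see Boyd and Dunster~\cite{BD}. Dunster, Gil and Segura~\cite{DGS} recover such functions inside a contour from their values on it, and Dunster~\cite{D} has recently used coefficient functions to expand Whittaker functions with large real parameters. In these papers the estimates come from asymptotic solutions of the differential equation. The construction by Newton interpolation appears to be new.

Section~\ref{Olver} recalls Olver's recursion and shows that a bound implies an expansion. The bound is established in Section~\ref{gamma}. In Section~\ref{Kummer} we derive the exact formula and prove the main result, Theorem~\ref{main}. Section~\ref{general} contains an independent proof of Volkmer's theorem on Olver's general equation \cite[Theorem~4.1]{V}. In Section~\ref{comparison} we compare the methods.

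\section{Olver's recursion}\label{Olver}

Let $\mu\in\C$, and let $f$ be an even analytic function in a disk $D=\{z\colon |z|<R_0\}$. Olver's equation is
\begin{gather}\label{ode}
w''=\frac1z w'+\left(u^2+\frac{\mu^2-1}{z^2}+f(z)\right)w .
\end{gather}
With $w=z^{\mu+1}v$ and $\kappa(z)=(2\mu+1)/z$ it takes the form
\begin{gather}\label{odev}
v''+\kappa v'=\big(u^2+f\big)v .
\end{gather}
We compare it with the equation
\begin{gather}\label{bessel}
\phi''+\kappa\phi'=u^2\phi ,
\end{gather}
which, for every $\mu$ and $u\ne0$, has the linearly independent solutions
\begin{gather*}
\phi_I(z)=\big(\tfrac12uz\big)^{-\mu}I_\mu(uz),\qquad \phi_K(z)=\big(\tfrac12uz\big)^{-\mu}K_\mu(uz).
\end{gather*}

For an even function $A$ and an odd function $B$, both analytic in $D$, we set
\begin{gather*}
(SA)(z)=\frac12\int_0^z\big(fA-\kappa A'-A''\big)\,dt,\qquad
(TB)(z)=\frac12\int_0^z\big(fB+(\kappa B)'-B''\big)\,dt .
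\end{gather*}
These functions are analytic in $D$; the first is odd and the second is even. Olver's coefficients $A_s(z)=A_s(\mu,z)$ and $B_s(z)=B_s(\mu,z)$, normalized by $A_s(0)=0$ for $s\ge1$ as in \cite[(2.2), (2.3), (2.9)]{V}, are given by
\begin{gather}\label{rec}
A_0=1,\qquad B_s=SA_s,\qquad A_{s+1}=TB_s .
\end{gather}

\begin{Lemma}\label{l1}
Let $u\ne0$. Let $A$ be even and $B$ odd, both analytic in $D$, with $A(0)=1$. Suppose that $v=A\phi+u^{-2}B\phi'$ solves \eqref{odev} for $\phi=\phi_I$ and for $\phi=\phi_K$. Then, for $N\ge1$ and $0<R<R_0$,
\begin{gather*}
A=\sum_{s=0}^{N-1}\frac{A_s}{u^{2s}}+g,\qquad B=\sum_{s=0}^{N-1}\frac{B_s}{u^{2s}}+zh,
\end{gather*}
where $g$, $h$ are even and analytic in $D$, and
\begin{gather*}
|g(z)|+|h(z)|\le \frac{C}{|u|^{2N}}\,\sup_D|A|\qquad\text{for}\quad |z|\le R .
\end{gather*}
The constant $C$ does not depend on $u$, $A$, $B$.
\end{Lemma}

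\begin{proof}
By \eqref{bessel} we have $v'=(A'+B)\phi+\big(A+u^{-2}(B'-\kappa B)\big)\phi'$. A second differentiation gives
\begin{gather*}
v''+\kappa v'-\big(u^2+f\big)v=2(B-SA)'\,\phi+2\big(A-u^{-2}TB\big)'\,\phi' .
\end{gather*}
This vanishes for two functions $\phi$ with nonzero Wronskian, so $B-SA$ and $A-u^{-2}TB$ are constant. Setting $z=0$ we find
\begin{gather*}
B=SA,\qquad A=1+u^{-2}TSA .
\end{gather*}
Iteration of the second equation yields the stated formulas with
\begin{gather*}
g=u^{-2N}(TS)^NA,\qquad h=u^{-2N}z^{-1}S(TS)^NA .
\end{gather*}
Thus $u^{2N}g$ and $u^{2N}h$ are obtained from $A$ by a fixed finite combination of differentiations, integrations, multiplications by $f$, and divisions by $z$ of odd functions. By Cauchy's estimates, each of these operations is bounded from the supremum norm on a disk centered at $0$ to that on any smaller concentric disk. None of them involves $u$, and the estimate follows.
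\end{proof}

\section{Divided differences of a gamma quotient}\label{gamma}

In this section and the next we fix $\beta>0$ and $0<\delta<\frac12\pi$, and we assume that
\begin{gather}\label{par}
|b|<\beta,\qquad |\arg u|\le\tfrac12\pi-\delta,\qquad \lambda=\tfrac14u^2,\qquad a=\lambda+\tfrac12b,\qquad \mu=b-1 .
\end{gather}
We consider the function and the nodes
\begin{gather*}
G(\nu)=\frac{\Gamma(a+\nu)}{\Gamma(a)\lambda^\nu},\qquad
\nu_{2n}=n,\quad \nu_{2n+1}=n-\mu\quad (n=0,1,2,\dots),
\end{gather*}
where $\arg\lambda=2\arg u$. Let $c_m=G[\nu_0,\dots,\nu_m]$ be the divided differences of $G$.

We need two classical facts; see, for example, \cite{dB}. The first is Newton's formula
\begin{gather}\label{newton}
G(\nu_j)=\sum_{m=0}^\infty c_m\omega_m(\nu_j),\qquad \omega_m(\nu)=\prod_{k=0}^{m-1}(\nu-\nu_k),
\end{gather}
in which the terms with $m>j$ vanish. The second is the Genocchi--Hermite formula
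\begin{gather}\label{GH}
c_m=\int G^{(m)}(t_0\nu_0+\dots+t_m\nu_m)\,dt_1\cdots dt_m ,
\end{gather}
where the integral extends over the simplex $t_k\ge0$, $t_0+\dots+t_m=1$, of measure $1/m!$. It holds whenever $G$ is analytic on the convex hull of the nodes, which need not be distinct.

\begin{Lemma}\label{l2}
For every $r>0$ there are constants $C$, $u_0$, depending only on $r$, $\beta$, $\delta$, such that for $|u|\ge u_0$ the $c_m$ are continuous functions of $b$ and
\begin{gather*}
|c_m\lambda^n|\le Cr^{-2n}\qquad\text{for}\quad m\in\{2n,2n+1\},\quad n\ge0 .
\end{gather*}
\end{Lemma}

\begin{proof}
We take $\ell=|\lambda|$ large. All constants, and the meaning of ``large'', depend only on $r$, $\beta$, $\delta$. For $t\ge0$ we have
\begin{gather}\label{sector}
|\arg(\lambda+t)|\le\pi-2\delta,\qquad |\lambda+t|\ge(\ell+t)\sin\delta .
\end{gather}

Let $j\ge0$ be an integer and $\rho_j=3r\sqrt{\ell+j}$. We first estimate $G$ in the disk $|\nu-j|\le2\rho_j$. There $a+\nu=(\lambda+j)(1+O(1/\rho_j))$ by \eqref{sector}. In particular, $|\arg(a+\nu)|\le\pi-\delta$, so $G$ is analytic and nonzero in the disk. Since $\Gamma'(x)/\Gamma(x)=\ln x+O(1/x)$ as $x\to\infty$ in this sector \cite[(5.11.2)]{NIST}, we obtain
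\begin{gather}\label{logder}
\frac{G'(\nu)}{G(\nu)}=\ln(\lambda+j)-\ln\lambda+O\left(\frac1{\rho_j}\right).
\end{gather}
By \eqref{sector} and the Cauchy--Schwarz inequality,
\begin{gather*}
|\ln(\lambda+j)-\ln\lambda|\le\frac1{\sin\delta}\int_0^j\frac{dt}{\ell+t}
\le\frac{j}{\sqrt{\ell(\ell+j)}\,\sin\delta}\le\frac{j}{2\rho_j}
\end{gather*}
as soon as $\sqrt\ell\,\sin\delta\ge6r$. Integrating \eqref{logder} from $j$ to $\nu$, we get $|G(\nu)|\le Ce^j|G(j)|$. Now $G(j)=a(a+1)\cdots(a+j-1)/\lambda^j$ has modulus at most $(2(\ell+j)/\ell)^j$, and $2e<9$. Therefore,
\begin{gather}\label{Gbound}
|G(\nu)|\le C\left(\frac{\rho_j^2}{r^2\ell}\right)^j\qquad\text{for}\quad |\nu-j|\le2\rho_j .
\end{gather}

Let $m\in\{2n,2n+1\}$, and let $\nu$ lie in the convex hull of $\nu_0,\dots,\nu_m$. Then $|\nu-j|\le1+|\mu|\le\rho_j$ for some integer $j$ with $0\le j\le n$. The base in \eqref{Gbound} exceeds $1$, so Cauchy's estimate on the circle of radius $\rho_j\ge1$ about $\nu$ gives
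\begin{gather*}
\frac{|G^{(m)}(\nu)|}{m!}\le C\left(\frac{\rho_j^2}{r^2\ell}\right)^n\rho_j^{-2n}=\frac{C}{(r^2\ell)^n}.
\end{gather*}
Both assertions now follow from \eqref{GH}.
\end{proof}

\section{Application to Kummer functions}\label{Kummer}

Kummer's equation $xk''+(b-x)k'-ak=0$ has the solutions $U(a,b,x)$ and
\begin{gather*}
\M(a,b,x)=\sum_{n=0}^\infty\frac{(a)_n\,x^n}{n!\,\Gamma(b+n)} .
\end{gather*}
If $k$ is any solution, then $v=e^{-z^2/2}k(z^2)$ solves \eqref{odev} with $f(z)=z^2$. In this section $A_s$, $B_s$ are the polynomials \eqref{rec} for this $f$.

Given $R>0$, we take $D=\{z\colon|z|<2R\}$ and apply Lemma~\ref{l2} with $r=3R$. For $|u|\ge u_0$ we write $y=\lambda z^2$ and define
\begin{gather}\label{AB}
A(z)=e^{-z^2/2}\sum_{n=0}^\infty c_{2n}y^n,\qquad
B(z)=\tfrac12u^2z\,e^{-z^2/2}\sum_{n=0}^\infty c_{2n+1}y^n .
\end{gather}
In $D$ both series are dominated by $C\sum(4/9)^n$. Hence $A$ and $B$ are analytic in $D$, and $\sup_D|A|$ is bounded independently of $u$. Moreover, $A$ is even, $B$ is odd, and $A(0)=G(0)=1$.

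\begin{Lemma}\label{l3}
Suppose that \eqref{par} holds and $|u|\ge u_0$. For $0<|z|<2R$ and every value of $\arg z$,
\begin{align}
e^{-z^2/2}\,\M\big(a,b,z^2\big)&=A\phi_I+u^{-2}B\phi_I',\label{exactM}\\
\tfrac12\Gamma(1+a-b)\,e^{-z^2/2}\,U\big(a,b,z^2\big)&=A\phi_K+u^{-2}B\phi_K'.\label{exactU}
\end{align}
\end{Lemma}

\begin{proof}
For fixed $u$ and $z$, the Bessel and Kummer functions in these formulas are continuous in $b$, and so are $A$ and $B$ by Lemma~\ref{l2}. We may therefore assume that $b$ is not an integer. Let $\phi=\sum_j\gamma_jy^{\nu_j}$ be either of the two solutions
\begin{gather*}
\phi_I=\sum_{n=0}^\infty\frac{y^n}{n!\,\Gamma(n+1+\mu)},\qquad
\phi_-=\big(\tfrac12uz\big)^{-\mu}I_{-\mu}(uz)=\sum_{n=0}^\infty\frac{y^{n-\mu}}{n!\,\Gamma(n+1-\mu)}
\end{gather*}
of \eqref{bessel}, where $y^\nu=\lambda^\nu z^{2\nu}$.

The operator $\vartheta=\frac z2\frac d{dz}$ satisfies $\vartheta y^\nu=\nu y^\nu$, and \eqref{bessel} reads $(\vartheta+\mu)\vartheta\phi=y\phi$. Thus
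\begin{gather*}
(\vartheta-n)\big(y^n\phi\big)=y^n\vartheta\phi,\qquad (\vartheta-n+\mu)\big(y^n\vartheta\phi\big)=y^{n+1}\phi ,
\end{gather*}
and by induction
\begin{gather*}
\omega_{2n}(\vartheta)\phi=y^n\phi,\qquad \omega_{2n+1}(\vartheta)\phi=y^n\vartheta\phi .
\end{gather*}
Together with \eqref{AB} and \eqref{newton}, this gives
\begin{gather}\label{key}
e^{z^2/2}\big(A\phi+u^{-2}B\phi'\big)=\sum_mc_m\omega_m(\vartheta)\phi
=\sum_{m,j}c_m\omega_m(\nu_j)\gamma_jy^{\nu_j}=\sum_jG(\nu_j)\gamma_jy^{\nu_j}.
\end{gather}
The double series converges absolutely, because its nonzero terms are those obtained by multiplying out the products $\phi\sum c_{2n}y^n$ and $(\vartheta\phi)\sum c_{2n+1}y^n$ of absolutely convergent series.

Since $G(\nu)y^\nu=\Gamma(a+\nu)z^{2\nu}/\Gamma(a)$, the last sum in \eqref{key} equals
\begin{gather*}
M_+=\M\big(a,b,z^2\big)\quad\text{for }\phi=\phi_I,\qquad
M_-=\frac{\Gamma(a-\mu)}{\Gamma(a)}z^{-2\mu}\,\M\big(a-\mu,1-\mu,z^2\big)\quad\text{for }\phi=\phi_- .
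\end{gather*}
The first case is \eqref{exactM}. By \cite[(10.27.4), (13.2.42)]{NIST} and the reflection formula,
\begin{gather*}
\phi_K=\frac{\pi}{2\sin(\pi\mu)}(\phi_--\phi_I),\qquad
\tfrac12\Gamma(a-\mu)U\big(a,b,z^2\big)=\frac{\pi}{2\sin(\pi\mu)}(M_--M_+),
\end{gather*}
so \eqref{exactU} follows by subtraction.
\end{proof}

\begin{Theorem}\label{main}
Let $b\in\C$, $N\ge1$, $R>0$ and $0<\delta<\frac12\pi$. There are constants $L$, $u_1$ with the following property. If $|u|\ge u_1$, $|\arg u|\le\frac12\pi-\delta$ and $a=\frac14u^2+\frac12b$, then, for $0<|z|\le R$ and every value of $\arg z$,
\begin{align}
&\Gamma(1+a-b)\,2^{-b}u^{b-1}e^{-z^2/2}z^b\,U\big(a,b,z^2\big)\nonumber\\
&\qquad=zK_{b-1}(uz)\left(\sum_{s=0}^{N-1}\frac{A_s(z)}{u^{2s}}+g(u,z)\right)
-\frac zuK_b(uz)\left(\sum_{s=0}^{N-1}\frac{B_s(z)}{u^{2s}}+zh(u,z)\right),\label{asy1}
\end{align}
where $g$, $h$ are even analytic functions of $z$ in the disk $|z|\le R$, and
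\begin{gather}\label{err}
|g(u,z)|+|h(u,z)|\le\frac{L}{|u|^{2N}} .
\end{gather}
With another pair $g$, $h$ having the same properties,
\begin{align}
&\Gamma(a)\,2^{b-2}u^{1-b}e^{-z^2/2}z^b\,U\big(a,b,z^2\big)\nonumber\\
&\qquad=zK_{b-1}(uz)\left(\sum_{s=0}^{N-1}\frac{a_s(z)}{u^{2s}}+g(u,z)\right)
-\frac zuK_b(uz)\left(\sum_{s=0}^{N-1}\frac{b_s(z)}{u^{2s}}+zh(u,z)\right),\label{asy2}
\end{align}
where $\mu=b-1$ and
\begin{gather*}
a_0(z)=1,\qquad a_{s+1}(z)=A_{s+1}(-\mu,z)+\frac{2\mu}zB_s(-\mu,z),\qquad b_s(z)=B_s(-\mu,z).
\end{gather*}
\end{Theorem}

\begin{proof}
Choose $\beta>|b|$. We multiply \eqref{exactU} by $z(\frac12uz)^\mu$ and use $\phi_K'=-u(\frac12uz)^{-\mu}K_{\mu+1}(uz)$ \cite[(10.29.4)]{NIST}. This shows that the left-hand side of \eqref{asy1} equals
\begin{gather*}
zK_{b-1}(uz)A(z)-\frac zuK_b(uz)B(z).
\end{gather*}
The left-hand sides of \eqref{exactM} and \eqref{exactU} solve \eqref{odev}, so Lemma~\ref{l1} applies to $A$, $B$. As $\sup_D|A|$ is bounded independently of $u$, we obtain \eqref{asy1} and \eqref{err}.

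Now write down \eqref{asy1} with $2-b$ in place of $b$, and call the remainders $\tilde g$, $\tilde h$. Then $\mu$ becomes $-\mu$ and $a$ becomes $1+a-b$. By Kummer's transformation $U(1+a-b,2-b,x)=x^{b-1}U(a,b,x)$ \cite[(13.2.40)]{NIST}, the left-hand side is that of \eqref{asy2}. On the right we substitute $K_{-\mu}(x)=K_\mu(x)$ and $K_{1-\mu}(x)=K_{\mu+1}(x)-\frac{2\mu}xK_\mu(x)$ \cite[(10.27.3), (10.29.1)]{NIST}. The result is \eqref{asy2} with
\begin{gather*}
g=\tilde g+\frac{2\mu}{u^2}\tilde h+\frac{2\mu}{u^{2N}}\frac{B_{N-1}(-\mu,z)}z,\qquad h=\tilde h .
\end{gather*}
These functions are even and analytic, and they satisfy \eqref{err} after $L$ and $u_1$ are enlarged.
\end{proof}

\begin{Remarks}\quad
\begin{enumerate}\itemsep=0pt
\item For $u>0$, Theorem~\ref{main} gives both parts of \cite[Theorem~8.7]{V}. It also contains the extension to fixed $\arg u\in(-\frac12\pi,\frac12\pi)$ outlined at the end of \cite[Section~8]{V}. The uniformity in $\arg u$ and the analyticity of $g$, $h$ in the full disk are additional.
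\item By \eqref{exactM}, the function $2^{1-b}u^{b-1}e^{-z^2/2}z^b\,\M(a,b,z^2)$ equals the right-hand side of \eqref{asy1} with $I_{b-1}$, $-I_b$ in place of $K_{b-1}$, $K_b$, for the same $u$ and with the same $g$, $h$.
\end{enumerate}
\end{Remarks}

\section{Unrestricted $\arg z$ for Olver's equation}\label{general}

We return to \eqref{ode} with general $f$. For $\Re\mu\ge0$, Olver \cite[Theorem~D(ii)]{O} constructs a solution which has the expansion on the right-hand side of \eqref{asy1}, with $b=\mu+1$, as $0<u\to\infty$ in the range $0<|z|\le R$, $|\arg z|\le\frac32\pi-\delta$. This solution is called $W_2$ in \cite{V}, and \cite[Theorem~4.1]{V} states that its expansion persists for all $\arg z$. That statement is a special case of the next theorem. As in \cite{DGS}, the proof passes from a circle to its interior.

\begin{Theorem}\label{gen}
Let $\mu=b-1\in\C$ and $0<R<R_0$. For large $u>0$, let $W(u,z)$ be a solution of \eqref{ode}. Suppose that, for every $N\ge1$, $W$ equals the right-hand side of \eqref{asy1} on the arc $|z|=R$, $|\arg z|\le\pi$, with $|g|+|h|=O(u^{-2N})$ uniformly on the arc. Then, for every $N\ge1$, such a representation holds uniformly for $0<|z|\le R$ and all $\arg z$, with $g$, $h$ even and analytic in $D$.
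\end{Theorem}

\begin{proof}
Choose $\sigma=\pm\mu$ with $\Re\sigma\ge0$. Set $e_1=z^{-\sigma}$, and set $e_2=z^\sigma\ln z$ or $e_2=z^\sigma$ according as $\sigma$ is an integer or not. Let $\F$ consist of all functions $pe_1+qe_2$ with $p$, $q$ even and analytic in $D$. The method of Frobenius, in the variable $z^2$, shows that $w/z\in\F$ for every solution $w$ of \eqref{ode}. This applies also when $f=0$, and $\F$ is invariant under $z\frac d{dz}$. Hence $\F$ contains
\begin{gather*}
F_1=K_\mu(uz),\qquad F_2=-\frac zuK_{\mu+1}(uz)=\frac{zF_1'-\mu F_1}{u^2},\\
E=\frac Wz-F_1\sum_{s=0}^{N-1}\frac{A_s(z)}{u^{2s}}-F_2\sum_{s=0}^{N-1}\frac{B_s(z)}{zu^{2s}} .
\end{gather*}
We have to write $E=gF_1+hF_2$ with small $g$ and $h$.

For $F,H\in\F$ put
\begin{gather*}
[F,H](z)=F(z)H\big(ze^{\pi i}\big)-F\big(ze^{\pi i}\big)H(z).
\end{gather*}
This bracket is alternating and bilinear over the even analytic functions, and $[e_1,e_2]$ is constant. Therefore, $[F,H]$ is always even and analytic in $D$. From $K_\nu(xe^{\pi i})=e^{-\pi i\nu}K_\nu(x)-\pi iI_\nu(x)$ and the Wronskian relation \cite[(10.34.2), (10.28.2)]{NIST} we find
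\begin{gather*}
[F_1,F_2]=-\frac{\pi iz}u\big(K_\mu(uz)I_{\mu+1}(uz)+K_{\mu+1}(uz)I_\mu(uz)\big)=-\frac{\pi i}{u^2}.
\end{gather*}
By Cramer's rule, $E=gF_1+hF_2$ holds on all sheets with the even analytic functions
\begin{gather*}
g=\frac{iu^2}\pi[E,F_2],\qquad h=\frac{iu^2}\pi[F_1,E].
\end{gather*}

On the given arc, $F_1$ and $F_2$ are $O(|e^{-uz}|)$ by \cite[(10.40.2)]{NIST}, so the hypothesis yields $E=O(u^{-2N}|e^{-uz}|)$. If $|z|=R$ and $-\pi\le\arg z\le0$, then both $z$ and $ze^{\pi i}$ lie on the arc, and the exponentials cancel in the brackets. Thus $g,h=O(u^{2-2N})$ on this half circle. The bound extends to the circle by evenness, and to the disk by the maximum principle. Finally, we use this result with $N+1$ in place of $N$ and absorb $u^{-2N}A_N(z)$ into $g$ and $u^{-2N}B_N(z)/z$ into $h$.
\end{proof}

\section{Comparison with Volkmer \cite{V} and Temme \cite{T}}\label{comparison}

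The proof in \cite{V} rests on both parts of Olver's Theorem~D. It studies Olver's solutions at the origin \cite[Lemmas~3.1--3.3]{V}, carries the remainders to other sheets by estimates for products of Bessel functions \cite[Theorem~4.1]{V}, and identifies $U$ among the solutions \cite[Lemmas~8.2--8.6]{V}. Further arguments are needed for $\Re b<1$ \cite[Section~6]{V} and for complex $u$ \cite[Section~5, Lemma~8.8]{V}. Our proof of Theorem~\ref{main} replaces all of this, Olver's theorem included, by Lemmas~\ref{l1}, \ref{l2} and~\ref{l3}. The only asymptotic formula it quotes is $\Gamma'(x)/\Gamma(x)=\ln x+O(1/x)$.

Temme \cite{T} also avoids connection coefficients, since he starts from an integral for $U$. However, his path of integration must be adapted to $\arg z$, and he does not obtain a bound that is uniform over all sheets. His coefficients come from a different recursion, and their agreement with $a_s$, $b_s$ is a separate result \cite[Theorem~9.1]{V}. In Lemma~\ref{l1} the recursion \eqref{rec} appears directly, and the normalization $A_s(0)=0$ is a consequence of $G(0)=1$.

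\section{Concluding remark}

The two normalizations in Theorem~\ref{main} correspond to the first two interpolation nodes. Indeed, the quotient of the left-hand sides of \eqref{asy1} and \eqref{asy2} is
\begin{gather*}
\frac{\Gamma(1+a-b)}{\Gamma(a)}\left(\frac u2\right)^{2b-2}=\frac{G(\nu_1)}{G(\nu_0)}=1-\mu c_1=1-\frac{2\mu}{u^2}B'(0).
\end{gather*}
This is the factor that Temme found to be missing from Slater's formula. Inserting the expansion of $B$ from Lemma~\ref{l1}, we recover its asymptotic series as given in \cite[Lemma~8.6]{V}.

\end{document}
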